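\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subthm}{Theorem}[theorem]
\renewcommand{\thesubthm}{\thetheorem.\Alph{subthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ht}{H}

\title[Mean $2$-torsion for cubic orders, via overorders]{The mean $2$-torsion in the class groups \\ of cubic orders, via overorders}
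\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Swaminathan's theorem that the class groups of totally real (resp., complex) cubic orders, ordered by discriminant, have on average $1+\frac14\times\frac{\zeta(2)}{\zeta(4)}$ (resp., $1+\frac12\times\frac{\zeta(2)}{\zeta(4)}$) elements of order dividing $2$.

Like the original proof, ours starts from a theorem of Bhargava--Varma, which leaves the problem of counting the fractional ideals $I$ of cubic orders $\cO$ with $I^2=\cO$. We observe that $\cO+I$ is an order and that $(\cO+I)/\cO$ is cyclic. This turns the problem into a count of solutions to explicit congruences in the coefficients of a binary cubic form, so that no reducible orbits of pairs of symmetric matrices need to be counted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

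Bhargava~\cite{Bh} showed that the $2$-torsion subgroup of the class group has mean size $\frac54$ over totally real cubic fields and $\frac32$ over complex cubic fields. Swaminathan~\cite{Sw} found that both means increase when non-maximal orders are admitted, and computed their new values. The aim of this paper is to give a simpler proof of his theorem.

A \emph{cubic order} is an order $\cO$ in a cubic number field, and sums and averages over cubic orders run over isomorphism classes. We write $\cI(\cO)$ for the group of invertible fractional ideals of $\cO$, and $\Cl(\cO)$ for its quotient by the principal ones.

\stepcounter{theorem}
\begin{subthm}[Swaminathan] \label{thm-A}
Order the cubic orders $\cO$ by $|\disc\cO|$. Then $\#\Cl(\cO)[2]$ has mean value
\begin{itemize}
\item[{\rm (a)}] $\displaystyle 1+\frac14\times\frac{\zeta(2)}{\zeta(4)}$ over the totally real orders, and
\vspace{4pt}
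\item[{\rm (b)}] $\displaystyle 1+\frac12\times\frac{\zeta(2)}{\zeta(4)}$ over the complex orders.
\end{itemize}
\end{subthm}

There is also a variant for the height ordering in~\cite{Sw}. Let $U(\Z)$ be the lattice of integral binary cubic forms. For irreducible $f\in U(\Z)$, let $R_f$ be the associated cubic order (see \S\ref{sec-df}), and let $\Ht(f)$ be the largest absolute value of a coefficient of $f$.

\begin{subthm}[Swaminathan] \label{thm-B}
Order the irreducible forms $f\in U(\Z)$ by $\Ht(f)$. Then $\#\Cl(R_f)[2]$ has the mean value in {\rm (a)} over the forms of positive discriminant, and the mean value in {\rm (b)} over those of negative discriminant.
\end{subthm}

We begin where~\cite{Sw} begins, with two earlier results that compare class groups with ideal groups. Put $\kappa_+=\frac14$ and $\kappa_-=\frac12$.

\stepcounter{theorem}
\begin{subthm}[{Bhargava--Varma \cite[Theorem~2]{BV}}] \label{thm-BV}
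Over the cubic orders with $\pm\disc\cO>0$, ordered by $|\disc\cO|$, the difference $\#\Cl(\cO)[2]-\kappa_\pm\,\#\cI(\cO)[2]$ has mean value $1$.
\end{subthm}

\begin{subthm}[{Ho--Shankar--Varma \cite[Theorem~6]{HSV}}] \label{thm-HSV}
Over the irreducible $f\in U(\Z)$ with $\pm\disc f>0$, ordered by height, the difference $\#\Cl(R_f)[2]-\kappa_\pm\,\#\cI(R_f)[2]$ has mean value $1$.
\end{subthm}

\begin{remark}
The families in~\cite{HSV} consist of primitive forms, whereas~\cite[\S1.1]{Sw} quotes and uses the cubic case without that restriction. We adopt the latter formulation and do not reprove it. It is used only for the variant, Theorem~\ref{thm-B}. The corresponding result for primitive forms is given in \S\ref{sec-prim}.
\end{remark}

Neither result evaluates, or even bounds, the mean of $\#\cI(\cO)[2]$. That is the problem solved in~\cite{Sw}, and it is the one for which we give a new solution:

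\begin{theorem} \label{thm-ideal}
In each of the four families of Theorems~\ref{thm-A} and~\ref{thm-B}, the group $\cI(\cO)[2]$ has mean size $\zeta(2)/\zeta(4)$.
\end{theorem}

Adding $\kappa_\pm$ times this mean to the means in Theorems~\ref{thm-BV} and~\ref{thm-HSV} gives Theorems~\ref{thm-A} and~\ref{thm-B}.

To prove Theorem~\ref{thm-ideal}, we sort the ideals $I\in\cI(\cO)[2]$ by the index $m$ of $\cO$ in the ring $\cO+I$. In \S\ref{sec-alg} we show that, for $\cO=R_f$, the number of ideals with a given $m$ is an explicit function of $f$ modulo $m^3$. In \S\ref{sec-asymp} we show that large values of $m$ contribute little, because $\disc(\cO+I)=m^{-2}\disc\cO$. In \S\ref{sec-dens} we find that the $m^{\mathrm{th}}$ function has mean $m^{-2}\prod_{p\mid m}(1-p^{-2})$, and these numbers add up to $\zeta(2)/\zeta(4)$. Beyond textbook facts, the proof uses only the Delone--Faddeev correspondence and the classical count of binary cubic forms in residue classes.

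\subsection{Historical context and related work}

The closest earlier work is~\cite{Sw}, which contains the only previous proof of Theorem~\ref{thm-ideal} known to us. There, following~\cite{BV}, the $2$-torsion ideals are identified with the projective reducible $\SL_3(\Z)$-orbits of pairs of symmetric matrices. These orbits are counted by the method of Shankar--Siad--Swaminathan--Varma~\cite{SSSV}. The count involves a local-to-global principle and $p$-adic fundamental domains for a non-reductive group, tail estimates from~\cite{Bh,BSW}, two change-of-variables formulas, and a $p$-adic integral over the projective locus. Our proof needs none of these steps. On the other hand, \cite{Sw} also counts reducible orbits in every odd dimension. We do not recover those further results, as our argument is special to rank $3$.

The problem has a quadratic counterpart, concerning $3$-torsion, which was settled by Bhargava--Varma~\cite{BV3}. More recently, Ray~\cite{Ray} refined Theorem~\ref{thm-BV} to cubic orders whose shapes lie in a prescribed region.

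Several of our tools are borrowed. Making a ring out of $\cO$ and a square root of the unit ideal is the usual construction of a double cover, and studying invertible ideals modulo a conductor is classical (see~\cite[Chapter~I, \S12]{Ne}). Our coordinates for overorders and suborders of index $m$ extend those of Bhargava--Shankar--Tsimerman~\cite[\S3]{BST} for prime index. Bounding a tail by passing to a ring of smaller discriminant is familiar from the Davenport--Heilbronn sieve~\cite{DH,BST}. Finally, the plane lattice in Lemma~\ref{lem-mult} is the one used to define the shape of a cubic order, and Vemulapalli~\cite[Lemma~4.10]{Ve} proves a related bound for the number of small forms that define one ring.

\section{Algebraic preliminaries} \label{sec-alg}

In this section, we attach an overorder to each $2$-torsion ideal, and we use it to list the $2$-torsion ideals of $R_f$ in terms of $f$. Angle brackets denote $\Z$-spans.

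\subsection{Cubic orders and binary cubic forms} \label{sec-df}

We recall the Delone--Faddeev correspondence~\cite{DF} in the form given in~\cite[\S2]{BST}. Write $(a,b,c,d)$ for the form $ax^3+bx^2y+cxy^2+dy^3$. If $\cO$ is a cubic order, each basis of $\cO/\Z$ has a unique lift $(\omega,\theta)$ to $\cO$ with $\omega\theta\in\Z$. We call such a lift a \emph{normal basis}. It determines an irreducible form $f=(a,b,c,d)\in U(\Z)$ by
\begin{equation} \label{eq-table}
\omega\theta=-ad,\qquad \omega^2=-ac-b\omega+a\theta,\qquad \theta^2=-bd-d\omega+c\theta.
\end{equation}
Equivalently, $f$ expresses the map $\cO/\Z\to\wedge^2(\cO/\Z)$, $r\mapsto r\wedge r^2$, in this basis. Changing the basis by $\gamma\in\GL_2(\Z)$ replaces $f$ by $\gamma\cdot f=(\det\gamma)^{-1}f((x,y)\gamma)$. Conversely, \eqref{eq-table} defines a cubic order $R_f$ for every irreducible $f$. The map $f\mapsto R_f$ induces a discriminant-preserving bijection from $\GL_2(\Z)$-orbits of irreducible forms to isomorphism classes of cubic orders.

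\subsection{The overorder attached to a $2$-torsion ideal}

The \emph{conductor} of an inclusion of orders $\cO\subset S$ is $\fc=\{r\in\cO: rS\subset\cO\}$. It is an ideal of finite index in both rings. The next lemma is the basis of the whole proof.

\begin{lemma} \label{lem-cyclic}
Let $\cO$ be a cubic order, and let $I\in\cI(\cO)[2]$. Then $S=\cO+I$ is an order, the conductor of $\cO\subset S$ is $\fc=\cO\cap I$, and the group $S/\cO$ is cyclic.
\end{lemma}

\begin{proof}
Since $I^2=\cO$, the lattice $S$ is closed under multiplication, and $rI\subset\cO$ holds if and only if $r\in I$. This proves the first two claims, and shows that
\begin{equation} \label{eq-split}
S/\fc=\cO/\fc\oplus I/\fc.
\end{equation}
We have $I\fc\subset\fc$, and multiplying by $I$ gives $\fc\subset I\fc$. So $I/\fc=I/\fc I$ is an invertible module over the finite ring $\cO/\fc$, and is therefore free of rank $1$. By~\eqref{eq-split}, the finite abelian group $(I/\fc)\oplus(I/\fc)$ is thus a quotient of $S\simeq\Z^3$. Hence $I/\fc$ has $p$-rank at most $1$ for every prime $p$, so $S/\cO\simeq I/\fc$ is cyclic.
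\end{proof}

\begin{defn}
The \emph{level} of $I\in\cI(\cO)[2]$ is the index $[\cO+I:\cO]$. We write $w_m(\cO)$ for the number of $I$ of level $m$, so that $\#\cI(\cO)[2]=\sum_{m\geq1}w_m(\cO)$.
\end{defn}

\subsection{Parametrization of the ideals of level $m$}

Fix $m\geq1$. Choose a set $\Gamma_m\subset\SL_2(\Z)$ whose first rows represent each point of $\PP^1(\Z/m\Z)$ exactly once. For a form $f=(m^2a',mb',c,d)$ with $a',b',c,d\in\Z$, put
\begin{equation} \label{eq-T}
T_m(f)=\big\{t\in\Z/m\Z \;:\; 2t\equiv b' \!\!\pmod m \ \text{ and }\ \gcd(t^2-a'c,\,m)=1\big\}.
\end{equation}
For all other $f\in U(\Z)$, put $T_m(f)=\varnothing$.

\begin{prop} \label{prop-param}
For every irreducible $f\in U(\Z)$, we have
\begin{equation} \label{eq-param}
w_m(R_f)=\sum_{\gamma\in\Gamma_m}\#T_m(\gamma\cdot f).
\end{equation}
\end{prop}

\begin{proof}
Let $\cO=R_f$, and let $(\omega_\gamma,\theta_\gamma)$ be the normal basis obtained from the given one by applying $\gamma$. We first list the possible overorders. Lattices containing $\cO/\Z$ with cyclic quotient of order $m$ correspond to cyclic subgroups of order $m$ in $(\frac1m\Z/\Z)^2$, that is, to points of $\PP^1(\Z/m\Z)$. They are therefore the lattices $\langle\omega_\gamma/m,\theta_\gamma\rangle$ for $\gamma\in\Gamma_m$, each listed once.

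Suppose that $S\supset\cO$ is an order for which $S/\Z$ is the lattice indexed by $\gamma$, and lift its basis $(\omega_\gamma/m,\theta_\gamma)$ to a normal basis $(\eta,\theta)$ of $S$. Then $(m\eta,\theta)$ is a normal basis of $\cO$, and it equals $(\omega_\gamma,\theta_\gamma)$ by the uniqueness of normal lifts. So $S$ equals
\[
S_\gamma=\langle1,\ \omega_\gamma/m,\ \theta_\gamma\rangle.
\]
By Lemma~\ref{lem-cyclic}, it now suffices to put the ideals $I\in\cI(\cO)[2]$ with $\cO+I=S_\gamma$ in bijection with $T_m(\gamma\cdot f)$.

Fix $\gamma$ and drop it from the subscripts. Put $\eta=\omega/m$, and write $\gamma\cdot f=(m^2a',mb',c,d)$ with $a',b'$ rational. Then~\eqref{eq-table} becomes
\begin{equation} \label{eq-tableS}
\eta\theta=-ma'd,\qquad \eta^2=-a'c-b'\eta+a'\theta,\qquad \theta^2=-mb'd-md\eta+c\theta.
\end{equation}
Thus $S=\langle1,\eta,\theta\rangle$ is a ring if and only if $a',b'\in\Z$. We may assume this, since otherwise both of our sets are empty. As $\omega\eta=m\eta^2\in mS\subset\cO$ and $\theta\eta\in\Z$, the conductor is $\fc=\langle m,\omega,\theta\rangle$. Hence $\cO/\fc=\Z/m\Z$, and $S/\fc$ is free over this ring with basis $1,\eta$.

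If $I\in\cI(\cO)[2]$ satisfies $\cO+I=S$, then by~\eqref{eq-split} there is a unique $t\in\Z/m\Z$ such that $I$ equals
\[
I_t=\fc+\Z(\eta+t).
\]
Conversely, every $I_t$ is an $\cO$-module, because $\cO=\Z+\fc$, and it satisfies $\cO+I_t=S$. It remains to decide when $I_t^2=\cO$. By~\eqref{eq-tableS},
\[
(\eta+t)^2\equiv(t^2-a'c)+(2t-b')\eta \pmod{\fc}.
\]
So $t\in T_m(\gamma\cdot f)$ if and only if $(\eta+t)^2$ generates the subgroup $\cO/\fc$ of $S/\fc$, that is, if and only if $I_t^2+\fc=\cO$. This certainly holds when $I_t^2=\cO$. Conversely, when it holds, $\eta+t$ is a unit of $S/\fc$, so $I_tS=S$. Then $\fc=I_tS\fc=I_t\fc\subset I_t^2$, and hence $I_t^2=\cO$.
\end{proof}

The same coordinates bound the number of ideals that lead to a given overorder. Set
\[
\beta_m=\frac1m\prod_{p\mid m}\frac3p,\qquad\text{and note that}\qquad \sum_{m\geq1}\beta_m=\prod_p\Big(1+\frac{3}{p(p-1)}\Big)<\infty.
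\]

\begin{lemma} \label{lem-fiber}
Let $S$ be a cubic order. There are at most $2m^2\beta_m$ pairs $(\cO,I)$ such that $I\in\cI(\cO)[2]$ has level $m$ and $\cO+I=S$.
\end{lemma}

\begin{proof}
Let $g$ be the cubic map $r\mapsto r\wedge r^2$ on $S/\Z\simeq\Z^2$. Given a pair $(\cO,I)$, use the notation of the preceding proof. Comparing~\eqref{eq-tableS} with~\eqref{eq-table} shows that $g=(a',b',c,md)$ in the basis $(\eta,\theta)$. So $\theta$ defines a zero of $g$ in $\PP^1(\Z/m\Z)$, and this zero determines $\cO=\Z+\Z\theta+mS$. Once $\cO$ is known, the congruence $2t\equiv b'\pmod m$ leaves at most two choices for $I$.

If a pair exists, then $g$ is nonzero modulo each odd prime $p\mid m$, because
\[
b'^2-4a'c\equiv4(t^2-a'c)\not\equiv0\pmod p.
\]
So $g$ has at most three zeros in $\PP^1(\F_p)$. The same is true for $p=2$, since $\#\PP^1(\F_2)=3$. Each point of $\PP^1(\F_p)$ has $p^{k-1}$ lifts to $\PP^1(\Z/p^k\Z)$. Hence $g$ has at most $m\prod_{p\mid m}(3/p)=m^2\beta_m$ zeros in $\PP^1(\Z/m\Z)$.
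\end{proof}

\section{Asymptotic formulae for the count of $2$-torsion ideals} \label{sec-asymp}

In this section, we show that the mean in Theorem~\ref{thm-ideal} can be computed one level at a time. All constants implied by $\ll$ are absolute.

For any $f\in U(\Z)$, let $w_m(f)$ denote the right-hand side of~\eqref{eq-param}. It depends only on $f$ modulo $m^3$. It is $\GL_2(\Z)$-invariant on irreducible forms by Proposition~\ref{prop-param}, and hence on all forms, since every residue class contains an irreducible form. Let $\delta_m$ be the mean of $w_m$ over the finite set $U(\Z/m^3\Z)$.

\begin{prop} \label{prop-sum}
In each of the four families, $\#\cI(\cO)[2]$ has mean value $\sum_{m\geq1}\delta_m$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop-sum} for the discriminant ordering}

We use the following classical count.

\begin{theorem}[{Davenport~\cite{Da}, Davenport--Heilbronn~\cite{DH}; see~\cite[Theorem~26]{BST}}] \label{thm-dav}
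Fix $q\geq1$, and let $\Sigma\subset U(\Z)$ be a $\GL_2(\Z)$-invariant union of $k$ residue classes modulo $q$. The number of $\GL_2(\Z)$-orbits of irreducible $f\in\Sigma$ with $0<\pm\disc f<X$ is $c_\pm kq^{-4}X+o(X)$, where $c_+=\pi^2/72$ and $c_-=\pi^2/24$.
\end{theorem}

Applied to the sets on which $w_m$ is constant, this shows that $w_m(\cO)$ has mean $\delta_m$ for either sign of the discriminant. To sum over $m$, we need a uniform bound.

\begin{lemma} \label{lem-tail}
For all $m\geq1$ and $X>0$, we have $\sum_{|\disc\cO|<X}w_m(\cO)\ll\beta_mX$.
\end{lemma}

\begin{proof}
Fix one cubic field in each isomorphism class, and consider the orders contained in these fields. Each isomorphism class of cubic orders occurs among them at least once and at most three times. A pair $(\cO,I)$ counted by the sum gives an order $S=\cO+I$ with $|\disc S|<X/m^2$. There are no such $S$ if $X/m^2\leq1$, so Theorem~\ref{thm-dav} with $q=1$ shows that their number is $\ll X/m^2$ in all cases. By Lemma~\ref{lem-fiber}, each $S$ arises from at most $2m^2\beta_m$ pairs.
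\end{proof}

The number of cubic orders with $0<\pm\disc\cO<X$ is asymptotic to $c_\pm X$. So for large $X$, the average of $w_m$ over these orders is $\ll\beta_m$, uniformly in $m$ and $X$. Since $\sum_m\beta_m<\infty$, the dominated convergence theorem gives the proposition for this ordering. \qed

\subsection{Proof of Proposition~\ref{prop-sum} for the height ordering} \label{sec-height}

This subsection is not needed for Theorem~\ref{thm-A}. The set of real forms with $\Ht(f)<1$ and $\pm\disc f>0$ is bounded, has volume $V_\pm>0$, and has boundary of measure zero. Each residue class modulo a fixed $q$ therefore contains $V_\pm q^{-4}X^4+o(X^4)$ forms with $\Ht(f)<X$ and $\pm\disc f>0$. Only $o(X^4)$ of these are reducible, by Hilbert's irreducibility theorem. So $w_m$ again has mean $\delta_m$. We deduce the uniform bound from Lemma~\ref{lem-tail} by controlling how often each order occurs.

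\begin{lemma} \label{lem-mult}
For a cubic order $\cO$, the number of forms $f$ with $R_f\simeq\cO$ and $\Ht(f)<X$ is $\ll X^2|\disc\cO|^{-1/2}$.
\end{lemma}

\begin{proof}
Give $\cO\otimes\R$ the Euclidean norm $\|\alpha\|^2=\sum_\sigma|\sigma(\alpha)|^2$, where $\sigma$ runs over the three embeddings $\cO\to\C$. Projection onto the orthogonal complement of $1$ identifies $\cO/\Z$ with a plane lattice $\Lambda$ of covolume $(|\disc\cO|/3)^{1/2}$.

Each $f$ in question comes from a normal basis $(\omega,\theta)$ of $\cO$. By~\eqref{eq-table}, the number $M=\max(|\sigma(\omega)|,|\sigma(\theta)|)$ satisfies $M^2\leq X^2+2XM$, so $M<3X$ for every $\sigma$. It thus suffices to count the bases of $\Lambda$ lying in the disk $B$ of radius $6X$ about the origin.

Suppose that there is such a basis. The translates of its half-open parallelogram by the points of $\Lambda\cap B$ are disjoint and lie in $3B$, so $\#(\Lambda\cap B)\ll X^2|\disc\cO|^{-1/2}$. Finally, fix the longer vector $v$ of a basis. The other vector lies in one of two cosets of $\Z v$ and has length at most $\|v\|$, which leaves at most six choices for it.
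\end{proof}

The formula $\disc f=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd$ gives $|\disc f|\leq54\Ht(f)^4$. Applying Lemmas~\ref{lem-mult} and~\ref{lem-tail} in each range $2^j\leq|\disc\cO|<2^{j+1}$, we obtain
\begin{equation} \label{eq-heighttail}
\sum_{\substack{f\text{ irreducible}\\ \Ht(f)<X}}w_m(f)\ \ll\sum_{1\leq2^j<54X^4}\frac{X^2}{2^{j/2}}\times\beta_m2^{j}\ \ll\ \beta_mX^4.
\end{equation}
Dominated convergence now applies as before. \qed

\section{Evaluation of the densities} \label{sec-dens}

In this section, we compute the numbers $\delta_m$ and their sum.

\subsection{Proof of Theorem~\ref{thm-ideal}}

\begin{lemma} \label{lem-delta}
We have $\delta_m=m^{-2}\prod_{p\mid m}(1-p^{-2})$.
\end{lemma}

\begin{proof}
Choose $f=(a,b,c,d)\in U(\Z/m^3\Z)$ and $t\in\Z/m\Z$ independently and uniformly at random. The conditions $a\equiv0$ and $b\equiv2mt\pmod{m^2}$ hold with probability $m^{-4}$. Given that they hold, $(t,a',c,d)$ is uniformly distributed modulo $m$, where $a'=a/m^2$. For every prime $p$, the equation $t^2=a'c$ has $p^2$ solutions in $\F_p^3$: there are $p(p-1)$ with $a'\neq0$, and $p$ with $a'=0$. So by~\eqref{eq-T}, the mean of $\#T_m(f)$ is
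\[
m\times m^{-4}\prod_{p\mid m}(1-p^{-1}).
\]
Each $\gamma\in\Gamma_m$ permutes $U(\Z/m^3\Z)$, so $\delta_m$ is this mean multiplied by $\#\Gamma_m=m\prod_{p\mid m}(1+p^{-1})$.
\end{proof}

By Proposition~\ref{prop-sum} and Lemma~\ref{lem-delta}, the mean of $\#\cI(\cO)[2]$ in each family is
\[
\sum_{m\geq1}\delta_m=\prod_p\Big(1+(1-p^{-2})\sum_{k\geq1}p^{-2k}\Big)=\prod_p(1+p^{-2})=\frac{\zeta(2)}{\zeta(4)}.
\]
This proves Theorem~\ref{thm-ideal}, and with it Theorems~\ref{thm-A} and~\ref{thm-B}. \qed

\subsection{A complement on primitive forms} \label{sec-prim}

We end by recording the analogue of Theorem~\ref{thm-B} for the families of primitive forms considered in~\cite{HSV}. By M\"obius inversion, the primitive forms make up a positive proportion of the forms counted in \S\ref{sec-height}, and they are equidistributed among the classes modulo $m^3$ that are nonzero modulo every $p\mid m$. The bound~\eqref{eq-heighttail} still applies, so we may again work one level at a time.

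In the proof of Lemma~\ref{lem-delta}, each prime $p\mid m$ divides $a$ and $b$ whenever $t\in T_m(f)$. Of the $p^3(p-1)$ quadruples $(t,a',c,d)\in\F_p^4$ with $t^2\neq a'c$, exactly $p(p-1)$ have $c=d=0$. The mean of $w_m$ over primitive forms is therefore $\delta_m\prod_{p\mid m}(1-p^{-2})/(1-p^{-4})$. Summing over $m$ and applying~\cite[Theorem~6]{HSV}, we conclude that over primitive irreducible forms with $\pm\disc f>0$, ordered by height, the mean of $\#\Cl(R_f)[2]$ is
\[
1+\kappa_\pm\times\prod_p\Big(1+\frac1{p^2+1}\Big).
\]

\end{document}
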